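\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\vect}{\mathrm{vect}}
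\newcommand{\coev}{\mathrm{coev}}
\newcommand{\YD}[1]{{}_{#1}^{#1}\mathcal{YD}}

\begin{document}

\title[Partially dualized Hopf algebras are Morita equivalent]
{Partially dualized Hopf algebras are Morita equivalent, and conversely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Hopf algebra $H$ in a braided category, and a module algebra and a comodule algebra whose smash product is a matrix algebra, we construct a Hopf algebra $r(H)$. No projection is required, and the partial duals of Barvels, Lentner and Schweigert are a special case. We prove that the modules over $H$ and over $r(H)$ form Morita equivalent monoidal categories, which implies the equivalence of Yetter-Drinfel'd modules. Conversely, every Morita equivalent Hopf algebra is of the form $r(H)$ if $H$ is dualizable or is a Hopf algebra over a field. Our conclusion is strictly stronger than an equivalence of Yetter-Drinfel'd modules: for semisimple Hopf algebras in $\Rep(G)$, the two agree precisely if $H^3(G,\CC^\times)=0$.
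\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary}

\subsection{Introduction}

Replacing a finite-dimensional Hopf algebra by its dual does not change the braided category of Yetter-Drinfel'd modules. Barvels, Lentner and Schweigert \cite{BLS15}, building on the reflections of Nichols algebras \cite{HS13}, proved the same for a \emph{partial} dualization. They start from a Hopf algebra $H$ in a braided category $\cC$ with a projection onto a Hopf subalgebra $A$, so that $H=K\rtimes A$, and from a Hopf algebra $B$ dual to $A$. They construct a Hopf algebra $\Omega(K)\rtimes B$ and show that its Yetter-Drinfel'd modules are braided equivalent to those of $H$ \cite[Theorem 4.4]{BLS15}. They also speculate that the two monoidal categories of modules have equivalent bicategories of module categories.

Three questions arise. Is the speculation correct in general? What is the weakest input from which a partial dual can be formed? Does every equivalence of Yetter-Drinfel'd categories come from a partial dualization?

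For finite-dimensional Hopf algebras over a field, the speculation is known to be correct. Lentner and Priel \cite{LP17} describe the invertible bimodule categories. K.~Li \cite{Li23}, in the line of Schauenburg \cite{Sch02}, dualizes along any coideal subalgebra and obtains a Morita equivalent quasi-Hopf algebra. In a general braided category, the results known to us concern Yetter-Drinfel'd modules only. K.~Li \cite{Li26} has recently extended the theorem of \cite{BLS15} from biproducts to cross products, and B.~Li \cite{BLi26} treats rational modules over graded dual pairs.

In this article we assume no decomposition of $H$. Our input is a dualizable $H$-module algebra $Q$ and a dualizable $H$-comodule algebra $R$ such that
\[
Q\# R\;\cong\; V\otimes V^* .
\]
The Hopf algebra $H$ itself need not be dualizable. From this input we construct a Hopf algebra and prove the speculation for it. We then show that the input is as general as possible, both for dualizable Hopf algebras and for arbitrary Hopf algebras over a field. The third question has a positive answer if $\cC$ is finite and non-degenerate, and a negative answer in general. In particular, the speculation does not follow from an equivalence of Yetter-Drinfel'd modules.

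We use several known ideas. The invariance of the center under passage to bimodules is due to Schauenburg \cite{Sch01}. Our proof of Morita invariance follows the pattern of Jones' basic construction, as in \cite{Mu03,EO04}. Hopf algebras are recognized by the method of \cite{BLV11}. Fibre functors on dual categories were described through complementary module categories by Ostrik \cite{Os03}, and module categories through comodule algebras by Andruskiewitsch and Mombelli \cite{AM07}. For finite-dimensional Hopf algebras over an algebraically closed field, our converse could also be extracted from these sources. A different description of Morita equivalence, for compact quantum groups, is given in \cite{NY18}.

\subsection{Examples}
The following examples are worked out in Sections \ref{sec:comparison} and \ref{sec:examples}.

A \emph{Radford biproduct} $K\rtimes A$ gives the input $Q=B$, $R=A$. Here $Q\#R$ is the Heisenberg double, and we recover the Hopf algebra of \cite{BLS15}. \emph{Cross products} also provide admissible inputs. Over a field, every \emph{Drinfel'd twist} of $H$ is a partial dual.

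The \emph{alternating group} $A_5$ shows that the wider notion is needed. The group algebra $\CC[A_5]$ has a partial dual in our sense which cannot be reached by any sequence of twists, cocycle deformations and partial dualizations along projections.

Among \emph{$\ZZ_2$-graded vector spaces} with the trivial braiding there are two semisimple Hopf algebras of dimension $64$ which have the same Yetter-Drinfel'd modules, but whose categories of modules are not Morita equivalent.

\subsection{Structure of the article and summary of results}
Section \ref{sec:prelim} fixes conventions. Our standing assumption is that $\cC$ has coequalizers and that the tensor product preserves them; see Remark \ref{rem:presheaves} for other braided categories. Section \ref{sec:tools} provides the tools for Morita equivalence and reconstruction. The main results are in Sections \ref{sec:main} and \ref{sec:examples}:

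\begin{itemize}
\item A datum $\cA=(Q,R,V)$ as above determines a Hopf algebra $r_\cA(H)$ in $\cC$. The categories of modules over $H$ and over $r_\cA(H)$ have equivalent bicategories of module categories and equivalent centers. The Yetter-Drinfel'd categories are equivalent as well (Theorem \ref{thm:main}).

\item The partial dual of \cite{BLS15} is of this form (Theorem \ref{thm:BLS}).

\item Let $H$ be dualizable, or let $H$ be any Hopf algebra over a field. Then the Hopf algebras Morita equivalent to $H$ over $\cC$ (Definition \ref{d:Morita}) are exactly the $r_\cA(H)$ (Theorem \ref{thm:converse}). If $\cC$ is a non-degenerate braided finite tensor category, they are exactly the Hopf algebras with the same Yetter-Drinfel'd modules (Corollary \ref{cor:finite}).

\item For a finite group $G$, an equivalence of Yetter-Drinfel'd categories over $\Rep(G)$ implies partial duality for all semisimple Hopf algebras in $\Rep(G)$ if and only if $H^3(G,\CC^\times)=0$ (Theorem \ref{thm:H3}).
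\end{itemize}
We do not decide the third question for other degenerate categories $\cC$.

\section{Preliminaries}\label{sec:prelim}

Monoidal categories are written as if they were strict. They are assumed to have coequalizers, preserved by the tensor product in each variable. Monoidal functors are strong and preserve coequalizers. We fix a braided category $\cC$ with braiding $c$, and write $\overline{\cC}$ for the same category with the inverse braiding. The antipode $S$ of a Hopf algebra is always invertible. Objects of a center $\cZ(\cX)$ have half-braidings $\sigma_X:Z\otimes X\to X\otimes Z$.

\subsection{Algebras and bimodules}
For a monoidal category $\cX$, let $\Mod(\cX)$ be the following bicategory. Its objects are the left $\cX$-module categories that have coequalizers, preserved by the action in each variable. Its $1$-morphisms are the module functors preserving coequalizers, and its $2$-morphisms are the module transformations.

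Let $Q$ be an algebra in $\cX$, and let ${}_Q\cX_Q$ be the monoidal category of $Q$-bimodules. Taking left $Q$-modules is a $2$-functor
\[
\Gamma_Q:\Mod(\cX)\to\Mod({}_Q\cX_Q),\qquad \cM\mapsto{}_Q\cM .
\]
There is also a braided monoidal functor \cite{Sch01}
\[
\zeta_Q:\cZ(\cX)\to\cZ({}_Q\cX_Q),\qquad Z\mapsto Z\otimes Q\cong Q\otimes Z .
\]
Under the identifications $\zeta_Q(Z)\otimes_QM\cong Z\otimes M$ and $M\otimes_Q\zeta_Q(Z)\cong M\otimes Z$, the half-braiding of $\zeta_Q(Z)$ is $\sigma_M$. We use three formal properties.

\begin{enumerate}
\item[(B1)] An algebra in ${}_Q\cX_Q$ is an algebra $T$ in $\cX$ with an algebra morphism $Q\to T$. Its modules and bimodules are the same in either description, so that $\Gamma_T\Gamma_Q\simeq\Gamma_T$ and $\zeta_T\zeta_Q\cong\zeta_T$.
\item[(B2)] Let $W$ be an invertible $(T,Q)$-bimodule, i.e.\ a Morita equivalence of algebras. Then \emph{conjugation} $M\mapsto W\otimes_QM\otimes_QW^{-1}$ is a monoidal equivalence ${}_Q\cX_Q\simeq{}_T\cX_T$. It identifies $\Gamma_Q$ with $\Gamma_T$, through $W\otimes_Q-$, and $\zeta_Q$ with $\zeta_T$, through the half-braidings with $W$.
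\item[(B3)] A monoidal functor $F:\cX\to\cY$ induces a monoidal functor $F_Q:{}_Q\cX_Q\to{}_{FQ}\cY_{FQ}$ and preserves Morita equivalences of algebras.
\end{enumerate}

The two duals of an object $P$ have evaluations $P^*\otimes P\to\unit$ and $P\otimes{}^*P\to\unit$. We call $P$ \emph{faithful} if $P^*$ exists and $P\otimes-$ reflects isomorphisms. Every non-zero object of a tensor category is faithful. So is every dualizable object of $\cC$ that has $\unit$ as a retract.

A faithful object $P$ is an invertible $(P\otimes P^*,\unit)$-bimodule, because the evaluation $P^*\otimes_{P\otimes P^*}P\to\unit$ becomes invertible under $P\otimes-$. Conversely, an invertible $(E,\unit)$-bimodule $V$ is faithful, and $E\cong V\otimes V^*$.

\subsection{Monoidal categories over a braided category}

\begin{definition}
A \emph{monoidal category over $\cC$} is a monoidal category $\cX$ with a braided monoidal functor $i:\overline{\cC}\to\cZ(\cX)$. We write $e_{X,Y}:X\otimes iY\to iY\otimes X$ for the inverse of the half-braiding of $iY$. A \emph{functor over $\cC$} is a monoidal functor $F$ with a monoidal isomorphism $Fi\cong i$ under which $F(e_{X,Y})=e_{FX,Y}$.
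\end{definition}

The category $\cC$ is a category over itself, with $e=c$. The category ${}_H\cC$ of left modules over a Hopf algebra $H$ is a category over $\cC$: here $iY$ is the trivial module and again $e=c$. If $\cX$ is over $\cC$, then so is ${}_Q\cX_Q$, by means of $\zeta_Q\circ i$. The identifications in (B1) and (B2) are then over $\cC$, and so is $F_Q$ whenever $F$ is.

An $H$-module that is dualizable in $\cC$ has both duals in ${}_H\cC$, and the same holds for comodules. An $H$-module is faithful in ${}_H\cC$ if and only if it is faithful in $\cC$.

\begin{definition}\label{d:Morita}
A Hopf algebra $H'$ is \emph{Morita equivalent to $H$ over $\cC$} if there are an algebra $Q$ in ${}_H\cC$, faithful as an object, and an equivalence ${}_Q({}_H\cC)_Q\simeq{}_{H'}\cC$ over $\cC$.
\end{definition}

For finite tensor categories this is the usual Morita equivalence \cite{EO04}, required to be compatible with $\cC$. For the category $\Vect_\Bbbk$ of all vector spaces, $Q$ is a non-zero finite-dimensional module algebra, and compatibility means $\Bbbk$-linearity.

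\subsection{Comodules and smash products}
For a left $H$-comodule $P$ and a left $H$-module $X$, put
\[
\tau_{P,X}:=(\rho_X\otimes\id)(\id\otimes c_{P,X})(\delta_P\otimes\id):\;P\otimes X\to X\otimes P .
\]
This is the formula for the Yetter-Drinfel'd braiding. The morphism $\tau_{P,X}$ is invertible and natural, and it satisfies both hexagon identities. It equals $c_{P,X}$ if $X$ is trivial.

\begin{lemma}\label{lem:coaction}
Let $P\in\cC$, and let $\tau_X:P\otimes X\to X\otimes P$ be morphisms in $\cC$, natural in $X\in{}_H\cC$. Assume that $\tau_{X\otimes X'}=(\id\otimes\tau_{X'})(\tau_X\otimes\id)$ and $\tau_{iY}=c_{P,Y}$. Then $\tau=\tau_{P,-}$ for a unique coaction on $P$. A morphism of comodules is the same as a morphism commuting with all $\tau_X$.
\end{lemma}

\begin{proof}
The coaction must be $\delta:=\tau_H(\id\otimes\eta)$, which also gives the last claim. Naturality for the $H$-linear morphisms $\Delta$ and $\eps$ shows that $\delta$ is coassociative and counital. Naturality for $\rho_X:H\otimes iX\to X$, composed with the unit of $H$, gives $\tau_X=\tau_{P,X}$.
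\end{proof}

If $P$ is also a module, then all $\tau_{P,X}$ are $H$-linear exactly when $P$ satisfies the Yetter-Drinfel'd condition \cite{Be97}. This gives the known description
\begin{equation}\label{eq:centralizer}
\YD{H}(\cC)=\text{the centralizer of }i(\overline{\cC})\text{ in }\cZ({}_H\cC).
\end{equation}

Let $R$ be a left $H$-comodule algebra. For $X\in{}_H\cC$, let $X\#R$ be the free right $R$-module $X\otimes R$ with the left action $(\id\otimes\mu)(\tau_{R,X}\otimes\id)$. By the properties of $\tau$, this defines a functor over $\cC$
\[
\Phi_R:{}_H\cC\to{}_R\cC_R,\qquad X\mapsto X\#R .
\]
In particular, ${}_H\cC$ acts on ${}_R\cC$. For an algebra $Q$ in ${}_H\cC$, the algebra $Q\#R$ is the smash product. Its modules are the $Q$-modules in ${}_R\cC$.

\section{Morita equivalence and reconstruction}\label{sec:tools}

\subsection{Bimodules over a faithful algebra}

\begin{proposition}\label{prop:tower}
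Let $Q$ be an algebra in $\cX$ which is faithful as an object. Then $\Gamma_Q$ is a biequivalence and $\zeta_Q$ is a braided equivalence.
\end{proposition}

\begin{proof}
Put $T:=Q\otimes Q^*$. Conjugation with the object $Q$ is a monoidal equivalence $\cX\to{}_T\cX_T$. It sends the algebra $Q$ to an algebra $U:=Q\otimes Q\otimes Q^*$, and $Q\otimes Q$ is an invertible $(U,Q)$-bimodule. Left multiplication and the unit of $U$ give algebra morphisms $Q\to T\to U$. Hence we have
\[
\Mod(\cX)\xrightarrow{\Gamma_Q}\Mod({}_Q\cX_Q)\xrightarrow{\Gamma_T}\Mod({}_T\cX_T)\xrightarrow{\Gamma_U}\Mod({}_U\cX_U).
\]
The composite of the first two arrows is a biequivalence by (B1) and (B2), since $T$ is Morita equivalent to the unit of $\cX$. So is the composite of the last two, since $U$ is Morita equivalent to $Q$, the unit of ${}_Q\cX_Q$. Thus the middle arrow has a left and a right quasi-inverse. It is therefore a biequivalence, and so is $\Gamma_Q$. The same argument applies to $\zeta_Q,\zeta_T,\zeta_U$.
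\end{proof}

The proof also applies to the linear, cocomplete or finite variants of $\Mod(\cX)$, when $\cX$ is of the corresponding kind.

\subsection{Hopf functors}

\begin{definition}[\cite{BLV11}]
A monoidal functor $F:\cX\to\cY$ is a \emph{Hopf functor} if it has a left adjoint $\Lambda$ and the canonical morphisms
\begin{equation}\label{eq:hopf}
\Lambda(FX\otimes M)\to X\otimes\Lambda M,\qquad \Lambda(M\otimes FX)\to\Lambda M\otimes X
\end{equation}
are invertible for all $X\in\cX$ and $M\in\cY$.
\end{definition}

Let $u_M:M\to F\Lambda M$ be the unit of the adjunction. The condition says that $\id_{FX}\otimes u_M$ and $u_M\otimes\id_{FX}$ are again universal arrows to $F$. The forgetful functor ${}_H\cC\to\cC$ is a Hopf functor, because the Galois maps of $H$ are invertible.

\begin{lemma}\label{lem:hopfQ}
If $F$ is a Hopf functor, then so is $F_Q$ for every algebra $Q$ in $\cX$.
\end{lemma}

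\begin{proof}
By \eqref{eq:hopf}, $\Lambda\dashv F$ is an adjunction of $\cX$-bimodule functors. It therefore lifts to $Q$-bimodules, with the same underlying functors. The morphisms \eqref{eq:hopf} for $F_Q$ are obtained from those for $F$ by taking coequalizers, which $\Lambda$ preserves.
\end{proof}

\begin{lemma}\label{lem:Phi}
If the comodule algebra $R$ is dualizable, then $\Phi_R$ is a Hopf functor.
\end{lemma}

\begin{proof}
Let $M=R\otimes Y\otimes R$ be a free bimodule. Bimodule morphisms $M\to X\#R$ correspond to morphisms $Y\to X\otimes R$, and hence to morphisms $Y\otimes{}^*R\to X$. So $\Lambda M=H\otimes Y\otimes{}^*R$ is a free $H$-module, and $u_M$ restricts on $Y$ to $\eta\otimes\id\otimes\coev$. Every bimodule is a coequalizer of free ones, so $\Lambda$ exists. Both sides of \eqref{eq:hopf} preserve coequalizers in $M$, so it suffices to treat free $M$.

The bimodule $\Phi_R(X)\otimes_RM=X\otimes R\otimes Y\otimes R$ is free on $X\otimes Y$, because $\tau_{R,X}$ is invertible. An $H$-linear morphism $f:X\otimes\Lambda M\to X'$ is the same as a morphism $g=f(\id\otimes\eta\otimes\id):X\otimes Y\otimes{}^*R\to X'$ in $\cC$. The restriction of $\Phi_R(f)(\id\otimes u_M)$ to $X\otimes Y$ is $(g\otimes\id_R)(\id\otimes\coev)$. This depends bijectively on $g$, so $\id\otimes u_M$ is universal.

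The bimodule $M\otimes_R\Phi_R(X)$ is free on $Y\otimes X$. An $H$-linear morphism $f:\Lambda M\otimes X\to X'$ is the same as a morphism $g=f(\eta\otimes\id):Y\otimes{}^*R\otimes X\to X'$. The restriction of $\Phi_R(f)(u_M\otimes\id)$ to $Y\otimes X$ is
\[
(g\otimes\id_R)(\id\otimes\tau_{R,X})(\id_Y\otimes\coev\otimes\id_X)
=\bigl(g(\id_Y\otimes\tau_{{}^*R,X}^{-1})\otimes\id_R\bigr)(\id_{Y\otimes X}\otimes\coev).
\]
The equality holds by the hexagon identity, since $\coev$ is colinear. Again this depends bijectively on $g$.
\end{proof}

\subsection{Recognition of Hopf algebras}
The following is a variant of the theorem on augmented Hopf monads in \cite{BLV11}.

\begin{proposition}\label{prop:recognition}
Let $F:\cX\to\cC$ be a Hopf functor over $\cC$ that reflects isomorphisms. Then there are a Hopf algebra $H'$ in $\cC$ and an equivalence $\cX\simeq{}_{H'}\cC$ over $\cC$ which turns $F$ into the forgetful functor. These properties determine $H'$ up to isomorphism.
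\end{proposition}

\begin{proof}
Put $P:=\Lambda\unit$, $H':=FP$ and $u:=u_\unit$. By \eqref{eq:hopf} we have $\Lambda Y=P\otimes iY$. So a morphism $f:P\otimes iY\to X$ corresponds to the morphism $F(f)(u\otimes\id):Y\to FX$. Let
\[
a_X:P\otimes iFX\to X,\qquad\Delta:P\to P\otimes P,\qquad\eps:P\to\unit
\]
correspond to $\id_{FX}$, $u\otimes u$ and $\id_\unit$. Comparing the corresponding morphisms in $\cC$ shows that $P$ is a coalgebra and that
\[
a_{P\otimes iY}=a_P\otimes\id,\qquad a_{iY}=\eps\otimes\id,
\]
\[
a_{X\otimes X'}=(a_X\otimes a_{X'})(\id\otimes e_{P,FX}\otimes\id)(\Delta\otimes\id).
\]
By Beck's theorem $F$ is monadic. The first identity says that the monad is given by the algebra $(H',Fa_P,u)$. Since $F(e)=c$, the other two say that $iY$ is a trivial module and that tensor products carry the diagonal action. As $\Delta$ and $\eps$ are unital morphisms of modules, $H'$ is a bialgebra, and $\cX\simeq{}_{H'}\cC$ over $\cC$.

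For $M=\unit$ and $X=P$, the morphisms \eqref{eq:hopf} become
\[
(\mu\otimes\id)(\id\otimes c_{H',H'})(\Delta\otimes\id)\qquad\text{and}\qquad(\id\otimes\mu)(\Delta\otimes\id).
\]
Their invertibility provides antipodes for $(H')^{\rm cop}$ and for $H'$. So $H'$ has an invertible antipode. Applied to the forgetful functor of a Hopf algebra, the construction returns that Hopf algebra; this proves uniqueness.
\end{proof}

\section{Partial dualization of a Hopf algebra}\label{sec:main}

In this section $H$ is a Hopf algebra in $\cC$, and $\cH:={}_H\cC$.

\subsection{Main construction}

\begin{definition}\label{d:datum}
A \emph{partial dualization datum} $\cA=(Q,R,V)$ for $H$ consists of
\begin{itemize}
\item a dualizable left $H$-module algebra $Q$,
\item a dualizable left $H$-comodule algebra $R$,
\item a left $Q\#R$-module $V$, faithful as an object of $\cC$, such that the action induces an isomorphism $Q\#R\to V\otimes V^*$.
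\end{itemize}
\end{definition}

Over a field, this asks for finite-dimensional $Q$ and $R$ whose smash product is a full matrix algebra.

The objects $Q$ and $R$ are automatically faithful. Indeed, $V$ is a retract of $V\otimes V^*\otimes V$ and $\cC$ is braided. So $V^*$ is faithful, hence so is $Q\otimes R\cong V\otimes V^*$, and hence so are its two factors.

Put $E:=Q\#R$ and consider the functor over $\cC$
\[
F_\cA:\;{}_Q\cH_Q\xrightarrow{(\Phi_R)_Q}{}_E\cC_E\xrightarrow{\ \sim\ }\cC ,
\]
where the second arrow is conjugation with $V^{-1}$. By construction, there are natural isomorphisms
\begin{equation}\label{eq:F}
V\otimes F_\cA(X)\otimes V^*\cong X\otimes R,\qquad V\otimes F_\cA(X)\cong X\otimes_QV .
\end{equation}
The second one is $E$-linear and determines the monoidal structure of $F_\cA$. The first one shows that $F_\cA$ reflects isomorphisms. By Lemmas \ref{lem:Phi} and \ref{lem:hopfQ}, $F_\cA$ is a Hopf functor. So Proposition \ref{prop:recognition} applies.

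\begin{definition}
The Hopf algebra $r_\cA(H)$ in $\cC$ associated with $F_\cA$ is the \emph{partial dual} of $H$ with respect to $\cA$.
\end{definition}

\subsection{Relations between the representation categories}

\begin{theorem}\label{thm:main}
Let $\cA$ be a partial dualization datum for a Hopf algebra $H$ in $\cC$. Then $r_\cA(H)$ is Morita equivalent to $H$ over $\cC$, and there are
\begin{enumerate}
\item a biequivalence $\Mod({}_H\cC)\simeq\Mod({}_{r_\cA(H)}\cC)$,
\item a braided equivalence $\cZ({}_H\cC)\simeq\cZ({}_{r_\cA(H)}\cC)$ commuting with the functors $i$,
\item a braided equivalence $\YD{H}(\cC)\simeq\YD{r_\cA(H)}(\cC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:recognition} gives ${}_Q\cH_Q\simeq{}_{r_\cA(H)}\cC$ over $\cC$, and $Q$ is faithful. Proposition \ref{prop:tower} yields (1) and (2). The equivalence in (2) restricts to the centralizers of $i(\overline{\cC})$, which is (3) by \eqref{eq:centralizer}.
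\end{proof}

\subsection{Hopf algebras with a projection}\label{sec:comparison}
Let $H=K\rtimes A$ be a Radford biproduct. Let $\omega:A\otimes B\to\unit$ be a non-degenerate Hopf pairing, with inverse copairing $\omega'$. We recall the following from \cite[Sections 3.3 and 3.4]{BLS15}.

The formula $\delta^r=c_{B,X}(S\otimes\rho)(\omega'\otimes\id)$ identifies the monoidal category ${}_A\cC$ with the category $\cC^B$ of right $B$-comodules. It extends to a strict braided isomorphism $\mathsf D$ from $\YD{A}(\cC)$ to the category $\mathcal{YD}^B_B(\cC)$ of right Yetter-Drinfel'd modules. By the zig-zag identity for $\omega$ and $\omega'$, the half-braiding $\tau_{Z,X}$ of $Z\in\YD{A}(\cC)$ becomes
\[
\sigma_{Z,X}=(\id\otimes\rho^r_Z)(c_{Z,X}\otimes\id)(\id\otimes\delta^r_X).
\]
There is a braided equivalence $\mathsf T':\mathcal{YD}^B_B(\cC)\to\YD{B}(\cC)$ which preserves underlying objects. With $j_Z:=(S^{-1}\otimes\id)\,c_{B,Z}^{-1}\,\delta^r_Z$, its action, coaction and monoidal structure are
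\begin{equation}\label{eq:T}
\rho^r_Z\,c_{B,Z}\,(S\otimes\id),\qquad j_Z,\qquad(\rho^r_Z\otimes\id)(\id\otimes j_{Z'}).
\end{equation}
The functor $\Omega$ of \cite{BLS15} is monoidally isomorphic to $\mathsf T'\mathsf D$.

We regard the regular comodule algebra $B\in\cC^B={}_A\cC$ as an $H$-module algebra through the projection $H\to A$. We regard $A$ as an $H$-comodule algebra through the inclusion $A\to H$.

\begin{theorem}\label{thm:BLS}
The triple $\cA=(B,A,B)$ is a partial dualization datum, and
\[
r_\cA(H)\cong\Omega(K)\rtimes B .
\]
In particular, $\Mod({}_H\cC)\simeq\Mod({}_{\Omega(K)\rtimes B}\,\cC)$.
\end{theorem}

\begin{proof}
Idempotents split in $\cC$, so we may use two structure theorems for Hopf modules \cite{BD98}:
\begin{itemize}
\item The functor $\cC\to{}_B(\cC^B)$, $Y\mapsto B\otimes Y$, is an equivalence. Its inverse takes the coinvariants $M^{\rm co}$.
\item The functor ${}_B\cC\to{}_B(\cC^B)_B$, $Y\mapsto Y\#B$, is a monoidal equivalence. Its inverse takes coinvariants with the adjoint action, and has the monoidal structure induced by $M^{\rm co}\otimes M'^{\rm co}\to M\otimes_BM'$.
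\end{itemize}
The second equivalence is over $\cC$, as for $\Phi_R$.

\emph{The datum.} The modules over $E=B\#A$ are the objects of ${}_B(\cC^B)$, and $B$ is faithful. By the first structure theorem, restriction along $E\to B\otimes B^*$ is an equivalence, so this morphism is invertible. Thus $\cA$ is a datum. By \eqref{eq:F}, $F_\cA$ is the monoidal functor of coinvariants.

\emph{The category of bimodules.} Bosonization \cite{Be97} identifies $\cH$ with the monoidal category of $K$-modules in $\cC^B$, where $K$ is central by means of $\sigma$. The action of $K$ on $B$ is trivial. Hence a $B$-bimodule in $\cH$ is an object $M$ of ${}_B(\cC^B)_B$ with an action $K\otimes M\to M$ that is a morphism of bimodules. Since $K\otimes M=\zeta_B(K)\otimes_BM$, this is a module over $\zeta_B(K)$. In both descriptions, the action on a tensor product is given by $\Delta_K$ and $\sigma$. By the second structure theorem,
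\[
{}_B\cH_B\;\simeq\;{}_L({}_B\cC)\;=\;{}_{L\rtimes B}\,\cC\qquad\text{over }\cC ,
\]
and $F_\cA$ becomes the forgetful functor. Here $L$ is the image of $\mathsf D(K)$ under the monoidal functor $Z\mapsto\zeta_B(Z)^{\rm co}$ from $\mathcal{YD}^B_B(\cC)$ to $\YD{B}(\cC)$. It remains to identify this functor with $\mathsf T'$.

\emph{The functor on Yetter-Drinfel'd modules.} Write $\zeta_B(Z)=B\otimes Z$. The left action is on the first factor; the right action and the coaction are diagonal. The morphism $p:=\eps\otimes\id:B\otimes Z\to Z$ is right $B$-linear and turns the left action into $\eps$. By the first structure theorem, it maps the coinvariants isomorphically onto $Z$. The inverse is $j_Z$: we have $pj_Z=\id$, and $j_Z$ is coinvariant because $\mu(S^{-1}\otimes\id)c^{-1}_{B,B}\Delta=\eta\eps$. We now transport the structure along $p$ and $j_Z$.

The adjoint action is $\rho^r(\rho^l\otimes S)(\id\otimes c)(\Delta\otimes\id)$. Applying $p$ removes the left action and leaves $\rho^r_Z\,c_{B,Z}(S\otimes\id)$.

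The monoidal structure lets the $B$-component of $j_{Z'}$ act from the right on the image of $j_Z$, and then applies $p$. By the right linearity of $p$, the result is $(\rho^r_Z\otimes\id)(\id\otimes j_{Z'})$.

The half-braiding with $M=Y\#B$ is induced by
\[
(\rho^l_M\otimes\id)(\id\otimes\sigma_{Z,M}):\;B\otimes Z\otimes M\to M\otimes Z=Y\otimes B\otimes Z .
\]
On the coinvariants $Y$ of $M$, the morphism $\sigma_{Z,M}$ is $c_{Z,Y}$. Composing with $j_Z$ and $\id\otimes p$ therefore gives $(\rho_Y\otimes\id)(\id\otimes c_{Z,Y})(j_Z\otimes\id)$. By Lemma \ref{lem:coaction}, the coaction is $j_Z$.

These are the formulas \eqref{eq:T}. Hence $L\cong\Omega(K)$.
\end{proof}

\begin{remark}\label{rem:presheaves}
A small braided category without coequalizers embeds into its category of presheaves with Day convolution, and Theorem \ref{thm:BLS} applies there to any biproduct $K\rtimes A$. The resulting equivalence of Yetter-Drinfel'd modules preserves underlying objects, since $(B\otimes Z)^{\rm co}\cong Z$. It therefore restricts to the original category. So our standing assumption loses no case of \cite[Theorem 4.4]{BLS15}.
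\end{remark}

\subsection{Completeness of partial dualizations}

\begin{theorem}\label{thm:converse}
Assume that $H$ is dualizable, or that $\cC=\Vect_\Bbbk$ for a field $\Bbbk$. A Hopf algebra $H'$ is Morita equivalent to $H$ over $\cC$ if and only if $H'\cong r_\cA(H)$ for some partial dualization datum $\cA$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, let $\cB:={}_Q\cH_Q\simeq{}_{H'}\cC$ over $\cC$, and let $F':\cB\to\cC$ correspond to the forgetful functor. Take $T$ and $U$ as in the proof of Proposition \ref{prop:tower}, and put $R_0:=F'(T)$. We obtain a functor over $\cC$
\[
\Psi_0:\;\cH\simeq{}_T\cH_T={}_T\cB_T\xrightarrow{F'_T}{}_{R_0}\cC_{R_0},\qquad X\mapsto F'(Q\otimes X\otimes Q^*).
\]
If $X$ is dualizable, then $\Psi_0(X)$ is dualizable in $\cC$. Indeed, in the bicategory of bimodules in $\cH$, the $(Q,\unit)$-bimodule $Q$, the object $X$ and the $(\unit,Q)$-bimodule $Q^*$ have the duals $Q$, ${}^*X$ and $Q$, all on the same side. So $Q\otimes X\otimes Q^*$ has a dual in $\cB$.

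\emph{Step 1: a change of the algebra $R_0$.} We construct a dualizable algebra $R$, an invertible $(R,R_0)$-bimodule $W$, and isomorphisms of right $R_0$-modules
\[
\theta_X:X\otimes W\to W\otimes_{R_0}\Psi_0(X),
\]
natural in $X\in\cH$, such that
\begin{equation}\label{eq:theta}
\theta_{X\otimes X'}=(\theta_X\otimes\id)(\id\otimes\theta_{X'}),\qquad\theta_{iY}=c_{W,Y}^{-1}.
\end{equation}
Let $\gamma_X:iX\otimes H\to H\otimes X$ be the $H$-linear morphism with $\gamma_X(\id\otimes\eta)=\eta\otimes\id$. It is a Galois map, hence invertible. By uniqueness, it is natural and satisfies the analogue of \eqref{eq:theta}.

If $H$ is dualizable, it is faithful. We take $W:=\Psi_0(H)$, $R:=\Psi_0(H\otimes H^*)$ and $\theta_X:=\Psi_0(\gamma_X)$.

Now let $\cC=\Vect_\Bbbk$. Then $R_0$ is a non-zero finite-dimensional algebra, and $C:=\Psi_0(H)$ is an $R_0$-coring. The module $H$ is a projective generator of $\cH\simeq{}_T({}_{H'}\cC)_T$. So is the free object $T\otimes H'\otimes T$, whose underlying $R_0$-bimodule is free. Any two projective generators are direct summands of sums of copies of each other. Hence $C$ is a projective generator of the category of $R_0$-bimodules.

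For $x\in X$, let $\hat x:H\to X$ be the map $h\mapsto hx$. For any right $C$-comodule $W$ define
\[
\theta_X(x\otimes w):=w_{(0)}\otimes\Psi_0(\hat x)(w_{(1)}).
\]
The identities \eqref{eq:theta} follow from coassociativity and counitality. For $W=C$ we get the bimodule isomorphism $\Psi_0(\gamma_X)$. So $\theta_X$ is bijective for every cofree comodule $N\otimes_{R_0}C$. Since $C$ is flat over $R_0$, both sides of $\theta_H$ are left exact in $W$. Every comodule is the kernel of a morphism between cofree ones, so $\theta_H$ is always bijective. Both sides of $\theta_X$ preserve colimits in $X$, so all $\theta_X$ are bijective.

As $C$ is projective as a left $R_0$-module, its right comodules are locally finite \cite[19.12]{BW03}. Choose a non-zero finite-dimensional comodule $W$. Because $C$ is a projective generator of the bimodules, $H\otimes W\cong W\otimes_{R_0}C$ is a projective generator of the right $R_0$-modules. The same then holds for $W$, and we take $R:=\mathrm{End}_{R_0}(W)$.

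\emph{Step 2: the coaction on $R$.} Let $\Psi:\cH\to{}_R\cC_R$ be the conjugate of $\Psi_0$ by $W$. The isomorphisms $\theta_X$ identify $\Psi(X)$ with $X\otimes R$ as a right $R$-module. The left action then has the form $(\id\otimes\mu)(\tau_X\otimes\id)$ for a natural family $\tau_X:R\otimes X\to X\otimes R$.

By the first identity in \eqref{eq:theta}, the monoidal structure of $\Psi$ becomes the canonical isomorphism
\[
(X\otimes R)\otimes_R(X'\otimes R)\cong X\otimes X'\otimes R .
\]
Its left linearity says that $\tau_{X\otimes X'}=(\id\otimes\tau_{X'})(\tau_X\otimes\id)$. By the second identity in \eqref{eq:theta}, our identification for $X=iY$ is the one that makes $\Psi$ a functor over $\cC$. Hence $\tau_{iY}=c_{R,Y}$. Lemma \ref{lem:coaction} now provides a coaction on $R$. The axioms of the left action say that the multiplication and the unit of $R$ commute with $\tau$. So $R$ is a comodule algebra, and $\Psi\cong\Phi_R$ over $\cC$.

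\emph{Step 3: the module $V$.} For $X\in\cB$, the $U$-bimodule $Q\otimes X\otimes Q^*$ is the conjugate of $X$ by the invertible $(U,Q)$-bimodule $Q\otimes Q$. Therefore $\Psi_0(X)$ is the conjugate of $F'(X)$ by $F'(Q\otimes Q)$. Consequently $\Psi(X)\cong X\#R$ is the conjugate of $F'(X)$ by the invertible $(Q\#R,\unit)$-bimodule
\[
V:=W\otimes_{R_0}F'(Q\otimes Q).
\]
So $\cA=(Q,R,V)$ is a datum, and $F_\cA\cong F'$ over $\cC$. Proposition \ref{prop:recognition} gives $r_\cA(H)\cong H'$.
\end{proof}

In the rest of the article, equivalences of linear categories are linear.

\begin{corollary}\label{cor:finite}
Let $\cC$ be a braided finite tensor category over an algebraically closed field. For Hopf algebras $H,H'$ in $\cC$, the following are equivalent:
\begin{enumerate}
\item $H'$ is isomorphic to a partial dual of $H$.
\item There is a braided equivalence $\cZ({}_H\cC)\simeq\cZ({}_{H'}\cC)$ commuting with the functors $i$.
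\end{enumerate}
If $\cC$ is non-degenerate, for example if $\cC=\vect_\Bbbk$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\YD{H}(\cC)$ and $\YD{H'}(\cC)$ are braided equivalent.
\end{enumerate}
In particular, a sequence of partial dualizations in $\cC$ can be replaced by a single one.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, (1) implies (2) and (3).

Finite tensor categories with braided equivalent centers are Morita equivalent \cite[Corollary 5.14]{OU26}. Moreover, every braided autoequivalence of a center is induced by an invertible bimodule category \cite[Theorem 4.1]{DN13}. Hence the equivalence in (2) is induced by an invertible bimodule category. This means that it is the composite of $\zeta_Q$, for a non-zero algebra $Q$ in $\cH$, with the functor induced by a tensor equivalence ${}_Q\cH_Q\simeq{}_{H'}\cC$. That tensor equivalence is over $\cC$ by (2), so Theorem \ref{thm:converse} gives (1).

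If $\cC$ is non-degenerate, the tensor product gives a braided equivalence
\[
\overline{\cC}\boxtimes\YD{H}(\cC)\to\cZ({}_H\cC).
\]
Indeed, by \eqref{eq:centralizer} the two factors are a subcategory and its centralizer, and they intersect trivially. The dimension formulas of \cite[Section 4]{Sh19} then show that the functor is surjective and that both sides have the same Frobenius-Perron dimension. So (3) implies (2).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Cross products and twists}

\begin{proposition}\label{prop:galois}
Let $R$ be an $H$-comodule algebra, faithful as an object. Let $q:H\to C$ be a morphism of left $H$-module coalgebras with $C$ dualizable, and put $\delta_C:=(q\otimes\id)\delta_R$. If
\[
\mathrm{can}:=(\id\otimes\mu)(\delta_C\otimes\id):R\otimes R\to C\otimes R
\]
is invertible, then $(C^*,R,R)$ is a partial dualization datum.
\end{proposition}

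\begin{proof}
The morphism $\delta_C$ makes $R$ a $C$-comodule in ${}_R\cC$, hence a $C^*\#R$-module. Identify $C^*\#R$ with $R\otimes C^*$ by means of $\tau$. The action $R\otimes C^*\to R\otimes R^*$ is then a morphism between free left $R$-modules on dualizable objects. Its transpose is $\mathrm{can}$.
\end{proof}

Let $H=B\times D$ be a cross product in which $B$ is dualizable and $\id_B$ is convolution invertible. This holds for the Hopf algebras treated in \cite{Li26}. Proposition \ref{prop:galois} applies with $R=C=B$ and $q=\id\otimes\eps$, since then $\delta_C=\Delta_B$. So Theorem \ref{thm:main} covers all these decompositions. We do not compare the resulting Hopf algebra with the explicit formulas of \cite{Li26}.

A Drinfel'd twist of a Hopf algebra over a field does not change the monoidal category of modules. By Theorem \ref{thm:converse}, applied with $Q=\Bbbk$, it is a partial dual, whatever the dimension of $H$.

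\subsection{The alternating group \texorpdfstring{$A_5$}{A5}}
Let $G=A_5$, and let $\mathcal S$ be the class of the Drinfel'd twists of $\CC[G]$ and their duals. We use the classification of module categories and fibre functors in \cite{Os03}.

The comodules over a twist $H$ of $\CC[G]$ are the bimodules in $\vect_G$ over a twisted group algebra of a subgroup $F$ of square order. Thus $|F|\le4$. A fibre functor on this category comes from a twisted group algebra of a subgroup $F'$ with $FF'=G$. The group $G$ has no proper subgroup of index at most $4$, so $F'=G$. Hence every cocycle deformation of $H$ again has $\Rep(G)$ as its category of modules. It follows that $\mathcal S$ is closed under twists and cocycle deformations.

Since $G$ is simple, $H$ has no non-trivial proper quotient, and $H^*$ has no non-trivial proper Hopf subalgebra. So $\mathcal S$ is also closed under partial dualization along projections.

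The bismash product $\CC^{A_4}\#\CC[\ZZ_5]$ of the factorization $G=A_4\cdot\ZZ_5$ has both a non-trivial proper Hopf subalgebra and a non-trivial proper quotient. It is therefore not in $\mathcal S$. It has the same Yetter-Drinfel'd modules as $\CC[G]$ \cite{BGM96}, so it is a partial dual of $\CC[G]$ by Corollary \ref{cor:finite}.

\subsection{Hopf algebras with an action of a finite group}
Let $G$ be a finite group, and let $\cC=\Rep(G)$ be its symmetric category of finite-dimensional complex representations. For a Hopf algebra $H$ in $\cC$, the trivial Yetter-Drinfel'd modules form a copy of $\cC$ in $\YD{H}(\cC)$. We call a braided equivalence $\YD{H}(\cC)\simeq\YD{H'}(\cC)$ an equivalence \emph{over $\cC$} if it restricts to the identity on these copies.

\begin{theorem}\label{thm:H3}
\quad
\begin{enumerate}
\item Let $H^3(G,\CC^\times)=0$. If two semisimple Hopf algebras in $\cC$ have Yetter-Drinfel'd categories that are equivalent over $\cC$, then they are partial duals of each other.
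\item Let $H^3(G,\CC^\times)\ne0$. Then there are semisimple Hopf algebras $H,H'$ in $\cC$ whose Yetter-Drinfel'd categories are equivalent over $\cC$, while $\cZ({}_H\cC)$ and $\cZ({}_{H'}\cC)$ are not braided equivalent. In particular, the fusion categories ${}_H\cC$ and ${}_{H'}\cC$ are not Morita equivalent, and no sequence of partial dualizations relates $H$ and $H'$. For $G=\ZZ_2$, both can be chosen of dimension $64$.
\end{enumerate}
\end{theorem}

The ambiguity by $H^3(G,\CC^\times)$ is familiar for fusion categories \cite{ENO10,LKW17}. The point of (2) is to realize it by Hopf algebras, which requires a fibre functor to $\cC$ on both sides. The next lemma supplies these functors.

\begin{lemma}\label{lem:factorization}
Let $\Pi\to G$ be a surjection of finite groups with kernel $N$, and let $\nu$ be a normalized $3$-cocycle on $\Pi$ with values in $\CC^\times$. Let $K_1,K_2$ be subgroups on which $\nu$ is identically $1$. Assume that $K_1K_2=\Pi$ and that $K_1\cap K_2\to G$ is an isomorphism.

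Then there is a semisimple Hopf algebra $H$ in $\cC$ of dimension $|N|$ with a braided equivalence $\cZ({}_H\cC)\simeq\cZ(\vect_\Pi^\nu)$. It maps $\YD{H}(\cC)$ onto the subcategory of objects supported on $N$, and $\cC$ onto its standard copy in degree $1$.
\end{lemma}

\begin{proof}
We make $\cX:=\vect_\Pi^\nu$ a category over $\cC$. The object $iY$ is $Y$ in degree $1$, and $e_{X,Y}(x\otimes y)=gy\otimes x$ for $x$ of degree $g$. The centralizer of $i(\cC)$ in $\cZ(\cX)$ consists of the objects supported on $N$.

The group algebras $Q_k:=\CC[K_k]$ are algebras in $\cX$. The fusion category $\cB:={}_{Q_1}\cX_{Q_1}$ acts on $\cM:={}_{Q_1}\cX_{Q_2}$ from the left. This action commutes with the right action $M\mapsto M\otimes iY$ of $\cC$, where $Q_2$ is moved past $iY$ by $e$. There is a single double coset. Hence taking the component of degree $1$, with the action $m\mapsto kmk^{-1}$, is an equivalence $\cM\simeq\Rep(K_1\cap K_2)=\cC$ \cite{Os03}. It sends $M\otimes iY$ to $M_1\otimes Y$.

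So there is $V\in\cM$ such that $Y\mapsto V\otimes iY$ is an equivalence $\cC\to\cM$. The isomorphisms $X\otimes_{Q_1}V\cong V\otimes iF(X)$ define a tensor functor $F:\cB\to\cC$. The morphisms $e_{V,Y}$ give $Fi\cong\id$. Naturality of $e$, applied to the isomorphisms defining $F$, gives $F(e)=c$.

A tensor functor between fusion categories reflects isomorphisms, and it is a Hopf functor by rigidity. Proposition \ref{prop:recognition} yields $\cB\simeq{}_H\cC$ over $\cC$. Then $H\rtimes\CC[G]$ is semisimple of dimension $|\Pi|$, so its Hopf subalgebra $H$ is semisimple of dimension $|N|$. The remaining claims follow from Proposition \ref{prop:tower} and \eqref{eq:centralizer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H3}]
(1) By \eqref{eq:centralizer} and the double centralizer theorem, $\YD{H}(\cC)$ has M\"uger center $\cC$, and $\cZ({}_H\cC)$ is a minimal non-degenerate extension of it. For a braided fusion category with M\"uger center $\Rep(G)$, the equivalence classes of such extensions form a torsor over $H^3(G,\CC^\times)$ whenever one exists. This is proved in \cite{LKW17}; see \cite{ENO10,GV17} for the version without unitarity. So the given equivalence extends to the centers, and Corollary \ref{cor:finite} applies.

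(2) Put $n:=|G|$ and $\chi(s):=\exp(2\pi\sqrt{-1}\,s/n)$. Choose a normalized $3$-cocycle $o$ on $G$ with values in $\ZZ_n$ such that the class of $\chi\circ o$ is non-trivial.

\emph{Step 1: writing $o$ as a cube.} Let $I$ be the augmentation ideal of $\ZZ_n[G]$. For crossed homomorphisms $x,y,z$ into $I$, the cup product
\[
(x\cup y\cup z)(g,h,k):=x(g)\otimes g\,y(h)\otimes gh\,z(k)
\]
is a normalized $3$-cocycle with values in $I^{\otimes3}$. Consider the crossed homomorphism $t(g):=g-1$. The values of $t\cup t\cup t$ at triples of non-trivial elements form a basis of $I^{\otimes 3}$. Define a linear form $\beta:I^{\otimes3}\to\ZZ_n$ by $\beta\circ(t\cup t\cup t)=o$. Comparing the cocycle identities for $t\cup t\cup t$ and for $o$ shows that $\beta$ is $G$-invariant. Hence
\[
\langle x,y,z\rangle:=\beta\circ(x\cup y\cup z)
\]
is a normalized cocycle which depends trilinearly on $x,y,z$, and $\langle t,t,t\rangle=o$.

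\emph{Step 2: the two Hopf algebras.} For $m\geq1$ put $N:=I^{4+2m}$ and $\Pi:=N\rtimes G$. The coordinates $x_1,\dots,x_4$ and $y_j,z_j$ for $1\le j\le m$ are crossed homomorphisms $\Pi\to I$, and so is $t$. Define cocycles on $\Pi$ by
\begin{align*}
\nu&:=\langle x_1,t,t\rangle-\langle x_1,t-x_3,t-x_4\rangle+\langle t-x_1,x_2,x_4\rangle+\sum_{j=1}^m\langle x_1,y_j,z_j\rangle,\\
\nu'&:=\nu-\langle t,t,t\rangle .
\end{align*}
The zero set of a crossed homomorphism is a subgroup. So we have subgroups
\begin{align*}
K_1&:=\{x_1=x_2=0\},&K_2&:=\{x_3=x_4=0,\ \text{all }y_j=z_j=0\},\\
K_1'&:=\{x_2=x_4=t,\ \text{all }z_j=0\},&K_2'&:=\{x_1=x_3=t,\ \text{all }y_j=0\}.
\end{align*}
Substitution shows that $\nu$ vanishes on $K_1$ and $K_2$, and that $\nu'$ vanishes on $K_1'$ and $K_2'$. In each of the two pairs, every coordinate is prescribed by exactly one subgroup. Hence the intersection maps isomorphically to $G$, and the product is $\Pi$ by counting. Lemma \ref{lem:factorization}, applied to $\chi\circ\nu$ and $\chi\circ\nu'$, gives Hopf algebras $H$ and $H'$.

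Consider the central objects supported on $N$. Every associator that enters their definition, their tensor product or their associativity constraint has at least one argument in $N$. On such arguments $\nu=\nu'$. So these braided categories coincide for the two cocycles, and $\YD{H}(\cC)\simeq\YD{H'}(\cC)$ over $\cC$.

\emph{Step 3: the centers differ.} Let $M$ be a closed connected oriented $3$-manifold. The Turaev-Viro invariant of $M$ for $\vect_\Pi^{\chi\circ\nu}$ is the Dijkgraaf-Witten invariant
\[
Z_\nu(M)=\frac1{|\Pi|}\sum_{\phi:\pi_1M\to\Pi}\chi\bigl(\phi^*\nu[M]\bigr).
\]
It depends only on the center as a ribbon category \cite{TV17}. The ribbon structure here is the unique one with positive dimensions, so every braided equivalence preserves it. It thus suffices to find $M$ and $m$ with $Z_\nu(M)\ne Z_{\nu'}(M)$.

Every class in $H_3(G,\ZZ)$ is represented by a closed oriented $3$-manifold. So we can choose $M$ and $\psi_0:\pi_1M\to G$ with $\psi_0^*o[M]\ne0$.

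Fix a homomorphism $\psi:\pi_1M\to G$, and let $D_\psi$ be the finite group of crossed homomorphisms $\pi_1M\to I$. We write $t$ for $t\circ\psi\in D_\psi$. Evaluation on $[M]$ turns $\langle\cdot,\cdot,\cdot\rangle$ into a trilinear form on $D_\psi$ with values in $\ZZ_n$. Put
\[
w(x):=\sum_{y,z\in D_\psi}\chi\langle x,y,z\rangle=|D_\psi|\cdot\bigl|\{z:\langle x,\cdot,z\rangle=0\}\bigr| .
\]
Then $0<w(x)\le|D_\psi|^2$, with equality exactly when $\langle x,\cdot,\cdot\rangle=0$. The lifts of $\psi$ to $\Pi$ are the elements of $D_\psi^{4+2m}$. Their contribution to $|\Pi|\,Z_\nu(M)$ is
\[
s_\psi(m)=\sum_{x_1}\chi\langle x_1,t,t\rangle\,w(x_1)^m\sum_{x_2,x_3,x_4}\chi\bigl(\langle t-x_1,x_2,x_4\rangle-\langle x_1,t-x_3,t-x_4\rangle\bigr).
\]
Each $x_1$ with $\langle x_1,\cdot,\cdot\rangle=0$, for instance $x_1=0$, contributes $|D_\psi|^{2m+1}w(t)>0$. All other terms have a smaller exponential growth rate in $m$. Hence $s_\psi(m)/|D_\psi|^{2m}$ converges to a positive real number. Now
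\[
|\Pi|\bigl(Z_\nu(M)-Z_{\nu'}(M)\bigr)=\sum_\psi\bigl(1-\chi(-\psi^*o[M])\bigr)\,s_\psi(m).
\]
The summands with $\psi^*o[M]=0$ vanish. For large $m$, every other summand has positive real part, and $\psi_0$ gives such a summand. So the two invariants differ.

For $G=\ZZ_2$, take $M=\mathbb{RP}^3$ and $m=1$. Only the non-trivial $\psi$ contributes. Then $D_\psi=\ZZ_2$, $t=1$ and $\langle x,y,z\rangle=xyz$. We find $w(0)=4$, $w(1)=2$ and $s_\psi(1)=4\cdot4-2\cdot4=8\neq0$. The dimension of $H$ and $H'$ is $|N|=2^6$.
\end{proof}

\end{document}
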